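\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\g{{\mathbf g}}
\def\h{{\mathbf h}}
\def\kk{{\mathbf k}}
\def\so{{\mathbf{so}}}
\def\hol{{\mathbf{hol}}}
\def\cN{{\mathcal N}}
\def\Hol{\operatorname{Hol}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{A Short Construction of Globally Hyperbolic Lorentzian Manifolds
with All Special Holonomy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The holonomy groups of simply connected Riemannian manifolds are products
of irreducible ones, and these are known from the work of Cartan and
Berger~[1]. In Lorentzian signature, Wu's decomposition theorem~[2] leads
only to {\it indecomposable\/} groups, which preserve no nonzero proper
nondegenerate subspace. The only irreducible holonomy group among them is
the identity component of $SO(n+1,1)$~[3]. The others preserve an isotropic
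line and are called {\it special}. Throughout, $n\ge1$ and holonomy groups
are those of simply connected manifolds. They are therefore connected, but
they need not be closed.

B\'erard-Bergery and Ikemakhen~[4] divided the indecomposable nonirreducible
subalgebras $\g\subset\so(n+1,1)$ into four types and attached to each an
{\it orthogonal part\/} $\h\subset\so(n)$. Leistner~[5] proved that if $\g$
is a holonomy algebra then $\h$ is a Riemannian holonomy algebra. Galaev~[6]
proved the converse. Generalizing an example of Ikemakhen, he wrote down
polynomial metrics and found their holonomy by induction over the covariant
derivatives of the curvature. He later simplified the construction
in~[7, \S7].

Baum and M\"uller~[8] realized the special holonomy groups that admit
parallel spinors by globally hyperbolic manifolds. Baza\u\i{}kin~[9]
realized all four types by globally hyperbolic manifolds, provided that no
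factor of the orthogonal part is the isotropy representation of a K\"ahler
symmetric space of rank greater than~$1$. His proof uses compact Riemannian
manifolds with prescribed holonomy, the Calabi metrics, the stability of
global hyperbolicity, and separate causality estimates for Types~3 and~4.

We give a short proof of Baza\u\i{}kin's theorem, in which the restriction
on the orthogonal part is not needed.

\medskip
{\bf Theorem}. {\it Let $H\subset SO(n)$ be the holonomy group of a
Riemannian manifold, and let $G\subset SO(n+1,1)$ be any connected
indecomposable nonirreducible Lie subgroup with orthogonal part~$H$. Then
$G$ is the holonomy group of a globally hyperbolic Lorentzian manifold
diffeomorphic to $\R^{n+2}$.}
\medskip

By~[5], this covers every special Lorentzian holonomy group. As in the
theorem of~[9], no completeness of geodesics or of Cauchy hypersurfaces is
asserted.

The proof rests on two observations. The first is that every point of a
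Lorentzian manifold has a globally hyperbolic neighborhood; this is well
known~[10, Theorem~2.14]. So it suffices to find a metric whose holonomy
group is $G$ on every connected neighborhood of some point. The second is
that for a variant of Galaev's metrics this property can be seen at once.
The connection form takes values in~$\g$ and vanishes along a line, and the
curvature along any segment of that line spans~$\g$. The four types are
treated together, without Berger's list and without covariant derivatives
of the curvature.

The shape of the metric, including the use of weak curvature tensors and of
powers of an isotropic coordinate, is due to Galaev~[6]. The isotropic
coframe, and the idea of checking that the connection form lies in~$\g$,
are as in~[9]. Since the metrics of~[6] are analytic, the theorem could also
be deduced by combining~[6] with~[10], a remark we have not seen in the
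literature. We use neither result and prove both steps in full. Apart from
the list of types in~[4] and textbook facts, we need only the
Ambrose--Singer theorem.

Section~2 constructs the metric and finds its holonomy group. Section~3
completes the proof. It also contains a complement, not needed for the
theorem: for one choice of the free function in the metric, no passage to
a neighborhood is necessary.

\section{Construction of Metrics with a Prescribed Holonomy Group}

We use a basis of Minkowski space with Gram matrix $J$ and write $(a,B,X)$
for the elements of $\so(n+1,1)$ that preserve the first coordinate line:
$$
J=\begin{pmatrix}0&0&1\\0&E_n&0\\1&0&0\end{pmatrix},
\qquad
(a,B,X)=\begin{pmatrix}a&X^T&0\\0&B&-X\\0&0&-a\end{pmatrix}.
$$
Here $a\in\R$, $B\in\so(n)$, and $X\in\R^n$ is a column. Let $G$ and $H$ be
as in the theorem, with Lie algebras $\g$ and~$\h$. By~[4], after a
conjugation $\g$ is one of the following:
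\begin{align*}
&\mbox{\bf Type 1:}&&\{(a,B,X)\mid a\in\R,\ B\in\h,\ X\in\R^n\};\\
&\mbox{\bf Type 2:}&&\{(0,B,X)\mid B\in\h,\ X\in\R^n\};\\
&\mbox{\bf Type 3:}&&\{(\phi(B),B,X)\mid B\in\h,\ X\in\R^n\};\\
&\mbox{\bf Type 4:}&&\{(0,B,X+\psi(B))\mid B\in\h,\ X\in\R^m\}.
\end{align*}
In Type~4 there is an orthogonal splitting $\R^n=\R^m\oplus\R^{n-m}$ with
$0<m<n$ and $\h\subset\so(m)$. The maps $\phi:\h\to\R$ and
$\psi:\h\to\R^{n-m}$ are linear, surjective, and zero on $[\h,\h]$.

For the first three types set $m=n$. For all types set
$$
\cN=\{(0,0,X)\mid X\in\R^m\},
\qquad
\kk=\{(a,B,X)\in\g\mid X\in\R^{n-m}\}.
$$
All we need from the list is that $m\ge1$, $\h\subset\so(m)$,
$\g=\kk\oplus\cN$ as a vector space, and the projection $\pi:\kk\to\h$,
$(a,B,X)\mapsto B$, is onto.

Call a linear map $Q:\R^m\to\kk$ {\it admissible\/} if $P=\pi\circ Q$ is a
weak curvature tensor, that is,
\begin{equation}\label{cyc}
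\langle P(u)v,w\rangle+\langle P(v)w,u\rangle+\langle P(w)u,v\rangle=0
\qquad(u,v,w\in\R^m).
\end{equation}
Let $Q_1,\dots,Q_r$ be a basis, possibly empty, of the vector space of
admissible maps.

On $\R^{n+2}$ take coordinates $\xi,\eta\in\R$ and
$z=(x,y)\in\R^m\oplus\R^{n-m}$. Define functions $a$, $F$, $b$ of
$(\eta,x)$, with values in $\R$, $\h$, $\R^{n-m}$ respectively, by
$$
(a,F,b)=\sum_{k=1}^r\eta^kQ_k(x)\in\kk .
$$
Fix a smooth function $U(x)$ with $\nabla U=x+O(|x|^2)$ as $x\to0$, for
example $U=\frac12|x|^2$. Our Lorentzian metric is
\begin{equation}\label{met}
\begin{gathered}
g=2\,d\eta\,\bigl(d\xi+f\,d\eta+\langle A,dx\rangle\bigr)+|dz|^2,\\
A=\tfrac23Fx,\qquad f=\xi a+\langle y,b\rangle+U(x).
\end{gathered}
\end{equation}

\medskip
{\bf Theorem 1}. {\it Every connected open neighborhood $N$ of the origin
in $\R^{n+2}$, with the metric~\eqref{met}, has holonomy group~$G$.}
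\medskip

The Ambrose--Singer theorem~[11] states that the holonomy algebra at a point
$p$ is spanned by the values $R(u,v)$ of the tensors $R$ obtained by parallel
transport of the curvature tensor to $p$ along all paths. We first apply it
to the Riemannian manifold. The resulting lemma is essentially the known
fact that Riemannian holonomy algebras are weak Berger algebras~[5,\,6].

\medskip
{\bf Lemma 1}. {\it The images of $Q_1,\dots,Q_r$ span~$\kk$.}
\medskip

{\bf Proof}. The algebra $\h$ is spanned by the values of tensors
$R:\Lambda^2\R^n\to\h$ with the symmetries of a Riemannian curvature tensor.
For such an $R$ and $u_0\in\R^n$, put $P=R(u_0,\cdot)$. Then
$$
\langle P(u)v,w\rangle=-\langle R(v,w)u,u_0\rangle .
$$
Hence $P$ satisfies~\eqref{cyc} by the Bianchi identity, and $P$ vanishes on
$\R^{n-m}$ because $\h$ annihilates this subspace. So the spaces $P(\R^m)$
span~$\h$. If $\sigma$ is a linear right inverse of~$\pi$, the maps
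$\sigma\circ P|_{\R^m}$ are admissible and their images span $\sigma(\h)$.
Every linear map $\R^m\to\ker\pi$ is admissible too, and
$\kk=\sigma(\h)\oplus\ker\pi$. \hfill$\square$

\medskip
Put $\theta^0=d\xi+f\,d\eta+\langle A,dx\rangle$. In the global coframe
$\theta=(\theta^0,dz,d\eta)^T$ the metric has Gram matrix~$J$. Below,
$1\le i,j\le m$, the $e_i$ are the standard basis of~$\R^m$, and
$\partial_i=\partial/\partial x^i$.

\medskip
{\bf Lemma 2}. {\it The Levi-Civita connection form of $g$ in this coframe is
\begin{equation}\label{con}
\omega=(a,F,b)\,d\eta+(0,\,0,\,Y\,d\eta-F\,dx),
\qquad Y=\nabla_xf-\partial_\eta A-aA .
\end{equation}}

{\bf Proof}. For fixed $\eta$ we have $F=P(x)$ with $P$ linear and
satisfying~\eqref{cyc}. Write $F_{ij}=\langle Fe_j,e_i\rangle$.
Differentiating $A=\frac23P(x)x$ and applying~\eqref{cyc} to $x,e_j,e_i$,
we get
$$
\partial_jA_i-\partial_iA_j
=\tfrac23\bigl(2F_{ij}+\langle P(e_j)x,e_i\rangle
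-\langle P(e_i)x,e_j\rangle\bigr)=2F_{ij}.
$$
Since $\partial_\xi f=a$ and $\nabla_yf=b$, it follows that
\begin{align*}
d\theta^0
&=-d\eta\wedge\bigl(a\,d\xi+\langle\nabla_xf-\partial_\eta A,dx\rangle
+\langle b,dy\rangle\bigr)+\sum F_{ij}\,dx^j\wedge dx^i\\
&=-d\eta\wedge\bigl(a\,\theta^0+\langle Y,dx\rangle
+\langle b,dy\rangle\bigr)+\sum F_{ij}\,dx^j\wedge dx^i .
\end{align*}
This is the first row of the structure equation
$d\theta=-\omega\wedge\theta$. The remaining rows are the identities
$F\,d\eta\wedge dx+F\,dx\wedge d\eta=0$ and $a\,d\eta\wedge d\eta=0$. Thus
$\omega$ is torsion-free. It is metric because its values lie in
$\so(n+1,1)$. \hfill$\square$

\medskip
{\bf Proof of Theorem 1}. The first summand of~\eqref{con} has values
in~$\kk$ and the second in~$\cN$, so $\omega$ has values in~$\g$. The matrix
$W$ of parallel transport along a curve $\gamma$ solves
$\dot W=-\omega(\dot\gamma)W$ with $W(0)=E_{n+2}$. The right-hand side is a
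time-dependent right-invariant vector field on the Lie group~$G$. Hence $W$
stays in~$G$, whether or not $G$ is closed, and $\Hol_0(N)\subset G$.

For the reverse inclusion, note that $A$ is quadratic in~$x$. So on the
subspace $\xi=0$, $y=0$ we have $Y=x+O(|x|^2)$ and
$$
\omega(\partial_\eta)=(0,0,x)+\sum_{k=1}^r\eta^kQ_k(x)+O(|x|^2),
\qquad
\omega(\partial_i)=(0,0,-Fe_i).
$$
Both expressions vanish at every point of the $\eta$-axis. Therefore the
coframe is parallel along this axis, and there the curvature form
$\Omega=d\omega+\omega\wedge\omega$ satisfies
$$
\Omega(\partial_i,\partial_\eta)=\partial_i\bigl(\omega(\partial_\eta)\bigr)
=(0,0,e_i)+\sum_{k=1}^r\eta^kQ_k(e_i).
$$
By the Ambrose--Singer theorem, this polynomial in $\eta$ takes values in the
holonomy algebra $\hol_0(N)$ for all small~$\eta$. Hence all its coefficients
lie in $\hol_0(N)$. As $i$ varies, the constant terms span~$\cN$, and the
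other coefficients span~$\kk$ by Lemma~1. So $\g\subset\hol_0(N)$, and since
$G$ is connected, $G\subset\Hol_0(N)$. \hfill$\square$

\section{The Causality Properties of the Metrics}

A {\it Cauchy hypersurface\/} in a time-oriented Lorentzian manifold is a
hypersurface that every inextensible time-like curve meets exactly once.
A manifold that has one is {\it globally hyperbolic}: it is strongly causal
and all the sets $J^+(p)\cap J^-(q)$ are compact~[12, Chapter~14].

Choose linear coordinates $(t,s)\in\R\times\R^{n+1}$ on $\R^{n+2}$ in which
$g=-dt^2+|ds|^2$ at the origin, and put
$$
N_\varepsilon=\{(t,s)\mid 2|t|+|s|<\varepsilon\}.
$$
The next statement is the standard local fact mentioned in the introduction.

\medskip
{\bf Theorem 2}. {\it For all small $\varepsilon>0$, the manifold
$(N_\varepsilon,g)$ is globally hyperbolic.}
\medskip

{\bf Proof}. By continuity, for small $\varepsilon$ every nonzero
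non-space-like vector at a point of $N_\varepsilon$ satisfies $|ds|<2|dt|$.
So the sign of $dt$ orients $N_\varepsilon$ in time, and the hypersurface
$t=0$ is space-like.

An inextensible non-space-like curve in $N_\varepsilon$ is the graph of a
$2$-Lipschitz function $s(t)$ on a bounded open interval~$I$. It has a limit
at each end of~$I$, and by inextensibility both limits lie on
$\partial N_\varepsilon$. Thus the function $2|t|+|s(t)|$ is less than
$\varepsilon$ on $I$ and tends to $\varepsilon$ at both ends, so it is not
monotone. But the Lipschitz bound makes it monotone on any interval not
containing~$0$. Hence $0\in I$, and the curve meets $t=0$ exactly once.
\hfill$\square$

\medskip
The open convex set $N_\varepsilon$ is diffeomorphic to $\R^{n+2}$, and its
holonomy group is $G$ by Theorem~1. {\it This completes the proof of the
main theorem.}

\medskip
The examples in~[9] are defined on the whole product of $\R^2$ with a complete
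Riemannian manifold. We finish by showing that the metric~\eqref{met} gives
examples of this kind too. The argument adapts the energy estimate of Flores
and S\'anchez for plane-fronted waves~[13].

\medskip
{\bf Theorem 3}. {\it If $U=\frac12e^{|x|^2}$, then the metric~\eqref{met}
is globally hyperbolic on all of $\R^{n+2}$.}
\medskip

{\bf Proof}. Let $-\partial_\xi$ point to the future. Since
$g(\partial_\xi,\cdot)=d\eta$, future-directed time-like curves can be
parametrized by~$\eta$. Let $\gamma$ be such a curve with both ends in a
compact set~$K$. The letter $C$ denotes positive constants that depend only
on $g$ and $K$ and may change at each occurrence.

We first bound~$\gamma$. Along it $|\eta|\le C$, so $|a|,|b|\le C|x|$ and
$|A|\le C|x|^2$. From $g(\dot\gamma,\dot\gamma)<0$ and
$|\langle A,\dot x\rangle|\le|A|^2+\frac14|\dot z|^2$ we get
\begin{equation}\label{e1}
\dot\xi+\tfrac14|\dot z|^2\le|A|^2-f
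\le C|x|^4+C|x|(|\xi|+|y|)-\tfrac12e^{|x|^2}.
\end{equation}
Put $Z=1+\max_\gamma|z|$ and define $L>1$ by
$e^{L^2/2}=1+Z+\max_\gamma|\xi|$. Where $|x|\ge L$ we have
$|\xi|+|y|\le e^{|x|^2/2}$, so the right-hand side of~\eqref{e1} is at
most~$C$. Elsewhere it is at most $C+CL(|\xi|+|y|)$. In both cases
\begin{equation}\label{e2}
\dot\xi+\tfrac14|\dot z|^2\le CL(Z+|\xi|).
\end{equation}
So the function $\lambda=\sgn(\xi)\ln(1+|\xi|/Z)$ satisfies
$\dot\lambda\le CL$, and $|\lambda|\le C$ at both ends of~$\gamma$.
Integrating from the initial point bounds $\lambda$ above, and integrating
to the final point bounds it below. Thus $|\lambda|\le CL$, that is,
$Z+|\xi|\le Ze^{CL}$. The Cauchy--Schwarz inequality and the integral
of~\eqref{e2} now give
$$
Z^2\le C+C\int_\gamma|\dot z|^2\,d\eta\le C+CLZe^{CL}\le Ze^{CL}.
$$
Hence $Z\le e^{CL}$, and then $e^{L^2/2}\le1+Ze^{CL}\le e^{CL}$.
Therefore $L\le C$, which bounds $\gamma$ in terms of~$K$.

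Every point of a future-directed non-space-like curve from $p$ to $q$ lies on
a time-like curve from any $p'\in I^-(p)$ to any
$q'\in I^+(q)$~[12, Chapter~14]. Applying the bound to a compact neighborhood
of~$K$, we see that all non-space-like curves with ends in $K$ lie in one
compact set~$K'$.

At points of $K'$, the first inequality in~\eqref{e1} gives a constant $c>0$
with $\dot\xi+|\dot z|+1\le c$ for all time-like vectors with $\dot\eta=1$.
For $T=c\eta-\xi$ this means $1+|\dot z|\le\dot T$, and so
$|\dot\xi|\le(c+1)\dot T$. By homogeneity and continuity, every
future-directed non-space-like vector $V$ at a point of $K'$ has Euclidean
norm at most $(c+2)\,dT(V)$. A non-space-like curve joining $p,q\in K$
therefore has Euclidean length at most $(c+2)|T(q)-T(p)|$. This tends to zero
as $p$ and $q$ approach a common point, which proves strong causality.

Finally, in a strongly causal manifold a set $J^+(p)\cap J^-(q)$ that lies in
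a compact set is itself compact~[13, Lemma~4.2]. \hfill$\square$

\end{document}
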